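\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\frakn}{{\mathfrak n}}
\newcommand{\Fl}{{\mathit{Fl}}}
\newcommand{\Gr}{{\mathit{Gr}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Transversality for general isotropic flags]{Transversality for general isotropic
  flags\\ (by counting dimensions)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M15, 14N15}
\keywords{Schubert calculus, isotropic flags, conormal vectors, transversality}
\begin{abstract}
 Sottile proved that Schubert varieties in the ordinary Grassmannian meet transversally
 when their flags are general among those isotropic for a symplectic or odd orthogonal
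 form.
 His proof rests on the theorem of Mukhin, Tarasov, and Varchenko.
 We give a direct proof from Kleiman's theorem and two elementary dimension counts.
\end{abstract}
\maketitle

Let $\Gr$ be a Grassmannian of subspaces of $V=\C^m$.
A complete flag $E_\bullet$ in $V$ divides $\Gr$ into Schubert cells
$\Omega^\circ_IE_\bullet$, the orbits of its stabilizer in $GL(V)$.
Their closures are the Schubert varieties $\Omega_IE_\bullet$.
Subvarieties \emph{meet transversally} at a point if they are smooth there and their
conormal spaces are linearly independent.
Their intersection is \emph{transverse} if this holds on a dense open subset of each of
its components.
Kleiman's theorem~\cite[Corollary~4]{Kl} states that if a connected complex algebraic group
acts transitively on a variety, then general translates of smooth locally closed
subvarieties meet transversally at every point of their intersection.
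It thus settles the case of general flags.

Now give $V$ a non-degenerate bilinear form with
$\langle v,w\rangle=\epsilon\langle w,v\rangle$, where either
\[
  \epsilon=-1,\ \ m=2n,\ \ G=Sp(2n)
  \qquad\text{or}\qquad
  \epsilon=1,\ \ m=2n{+}1,\ \ G=SO(2n{+}1)\,.
\]
A flag is \emph{isotropic} if $E_a^\perp=E_{m-a}$ for all $a$.
The isotropic flags form a single $G$-orbit $\Fl=\Fl(V)$.
Although $G$ is rarely transitive on $\Gr$, Belkale and Kumar found that these flags are
plentiful enough to give intersections of the correct dimension.

\begin{proposition}[Belkale and Kumar~\cite{BK}]\label{P:BK}
 For general $(E^1_\bullet,\dotsc,E^s_\bullet)\in\Fl^s$ and any Schubert conditions
 $I^1,\dotsc,I^s$ on $\Gr$, the intersection $\bigcap_i\Omega_{I^i}E^i_\bullet$ is empty or
 has the expected dimension.
\end{proposition}

Sottile sharpened this to transversality.

\begin{theorem}[Sottile~\cite{So}]\label{T:main}
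 For general $(E^1_\bullet,\dotsc,E^s_\bullet)\in\Fl^s$ and any Schubert conditions
 $I^1,\dotsc,I^s$ on $\Gr$, the intersection $\bigcap_i\Omega_{I^i}E^i_\bullet$ is
 transverse.
\end{theorem}

The proof in~\cite{BK} compares the intersection theories of $Sp(2n)$ and $SO(2n{+}1)$.
Sottile instead specializes to flags osculating a rational normal curve.
This reduces Proposition~\ref{P:BK} to an elementary result of Eisenbud and
Harris~\cite{EH}, but it reduces Theorem~\ref{T:main} to a deep one.
That is the transversality theorem of Mukhin, Tarasov, and Varchenko~\cite{MTV}, which they
obtained by identifying the coordinate ring of a Schubert intersection with a Bethe algebra.
We know of no earlier proof of Theorem~\ref{T:main} that avoids their theorem.

Our proof uses none of these results.
It treats both groups together, and it shows that the Schubert cells meet transversally at
\emph{every} point of their intersection.
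A failure of transversality is a relation among conormal vectors, which we view as
operators on $V$.
Kleiman's theorem forces these operators to be self-adjoint, and there are too few
self-adjoint relations for general isotropic flags to admit one.

\medskip

For $H\in\Gr$, the action of $GL(V)$ identifies $T_H\Gr$ with the quotient of $\End(V)$ by
$\{Y\mid YH\subset H\}$.
The pairing $\tr(XY)$ then gives
\[
   T^*_H\Gr\ =\ \{X\in\End(V)\mid \im X\subset H\subset\ker X\}\,.
\]
Under the same pairing, the annihilator of the operators preserving a flag $E_\bullet$ is
\[
   \frakn(E_\bullet)\ :=\ \{X\in\End(V)\mid XE_a\subset E_{a-1}
     \text{ for }a=1,\dotsc,m\}\,.
\]
The Schubert cell of $E_\bullet$ through $H$ therefore has conormal space
$T^*_H\Gr\cap\frakn(E_\bullet)$ at $H$.
Write $X^*$ for the adjoint of $X$, defined by $\langle Xv,w\rangle=\langle v,X^*w\rangle$.
The Lie algebra of $G$ is $\frakg=\{Y\mid Y^*=-Y\}$.

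\begin{lemma}\label{L:adjoint}
 The following holds for general $(E^1_\bullet,\dotsc,E^s_\bullet)\in\Fl^s$ and all
 $H\in\Gr$.
 If $X_i\in T^*_H\Gr\cap\frakn(E^i_\bullet)$ and $X_1+\dotsb+X_s=0$, then $X_i^*=X_i$ for
 each $i$.
\end{lemma}

\begin{proof}
 By Witt's theorem (and as $O(2n{+}1)=\pm SO(2n{+}1)$), the $G$-orbit of $H\in\Gr$ is
 determined by the rank of the form on $H$.
 So there are finitely many orbits.
 Fix $E_\bullet\in\Fl$ and partition $\Gr$ into finitely many smooth locally closed
 subvarieties, called pieces, each lying in one $G$-orbit and in one Schubert cell of
 $E_\bullet$.
 Let $E^i_\bullet=g_iE_\bullet$ with $(g_1,\dotsc,g_s)\in G^s$ general.
 By Kleiman's theorem, for every orbit $\mathcal O$ and all pieces
 $Z_1,\dotsc,Z_s\subset\mathcal O$, the translates $g_iZ_i$ meet transversally in
 $\mathcal O$.

 Take $\mathcal O=GH$, and let $Z_i$ be the piece containing $g_i^{-1}H$.
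 Since $g_iZ_i$ lies in the cell of $E^i_\bullet$ through $H$, the restriction of $X_i$ to
 $T_H\mathcal O$ is conormal to $g_iZ_i$.
 These restrictions sum to zero, so each is zero.
 That is, $X_i$ annihilates $\frakg$.
 For every $Y\in\End(V)$ we get $0=\tr(X_i(Y-Y^*))=\tr((X_i-X_i^*)Y)$, and so $X_i=X_i^*$.
\end{proof}

If $X$ is self-adjoint, then $\ker X=(\im X)^\perp$, and
$b_X(v,w):=\langle Xv,w\rangle$ is a form with the same sign $\epsilon$ whose radical is
$\ker X$.
Our first count concerns the conditions that such an operator imposes on an isotropic flag.

\begin{lemma}\label{L:flags}
 If $X$ is self-adjoint of rank $k$ and $X^2=0$, then
 $\{E_\bullet\in\Fl\mid X\in\frakn(E_\bullet)\}$ has codimension at least $k(m-k)/2$ in
 $\Fl$.
\end{lemma}

\begin{proof}
 We use induction on $m$.
 There is nothing to prove when $k=0$, which covers $m\leq1$, so let $k>0$.
 Put $U=\im X$.
 Then $U\subset\ker X=U^\perp$, and so $k\leq n$.
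 Let $Q$ be the variety of isotropic lines, which is $\PP(V)$ if $\epsilon=-1$ and a
 quadric hypersurface if $\epsilon=1$.
 The map $\Fl\to Q$ sending $E_\bullet$ to $L=E_1$ has fibers $\Fl(L^\perp/L)$.

 Suppose that $X\in\frakn(E_\bullet)$.
 Then $L\subset U^\perp$, and $X$ induces a self-adjoint operator $X'$ of square zero on
 $L^\perp/L$, which lies in $\frakn(E'_\bullet)$ for the induced flag $E'_\bullet$.
 Its rank $k'$ is the rank of $b_X$ on $L^\perp$.
 We sort the isotropic lines $L\subset U^\perp$ into three types.
 For each type that occurs, we find $k'$ and the codimension $c$ in $Q$ of the lines of
 that type.
 \begin{enumerate}
  \item[(a)] $L\not\subset U$.
    Then $L^\perp$ maps onto $V/U^\perp$, so $k'=k$.
    These lines form an open subset of $Q\cap\PP(U^\perp)$, so $c=k$.
    (When $\epsilon=1$, the quadric does not contain $\PP(U^\perp)$, as
    $\dim U^\perp>n$.)
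  \item[(b)] $L=\C Xv$ with $b_X(v,v)=0$.
    Then $L^\perp/U^\perp$ is the hyperplane orthogonal to $v$ for the non-degenerate form
    $b_X$ on $V/U^\perp$.
    It contains $v$, so $k'=k-2$.
    These lines fill $\PP(U)$ if $\epsilon=-1$ and a hypersurface in $\PP(U)$ if
    $\epsilon=1$.
    Either way, $c=m-k$.
  \item[(c)] $L=\C Xv$ with $b_X(v,v)\neq0$, which requires $\epsilon=1$.
    Now that hyperplane does not contain $v$, so $k'=k-1$.
    These lines form an open subset of $\PP(U)$, so $c=m-k-1$.
 \end{enumerate}
 By induction, the flags with $X\in\frakn(E_\bullet)$ and $E_1$ of a given type have
 codimension at least $c+k'(m-2-k')/2$.
 This equals $k(m-k)/2$ in cases (a) and (b).
 In case (c), where $m=2n+1$, it equals $k(m-k)/2+(n-k)$.
\end{proof}

Our second count bounds the number of parameters in a self-adjoint relation.

\begin{lemma}\label{L:relations}
 Let $M$ be the variety of tuples $(X_1,\dotsc,X_s)$ of self-adjoint operators of given
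 ranks $k_1,\dotsc,k_s$ such that
 \begin{equation}\label{Eq:relation}
   X_1+\dotsb+X_s\ =\ 0\qquad\text{and}\qquad X_iX_j\ =\ 0\quad\text{for all }i,j\,.
 \end{equation}
 Then $\dim M\leq\sum_i k_i(m-k_i)/2$.
\end{lemma}

\begin{proof}
 We may assume that $M\neq\emptyset$.
 Fix spaces $W_i$ of dimension $k_i$ with non-degenerate forms of sign $\epsilon$.
 For a tuple in $M$, the space $(V/\ker X_i,\,b_{X_i})$ is isometric to $W_i$.
 Thus $X_i=A_i^*A_i$ for a surjection $A_i\colon V\to W_i$.
 The choices for $A_i$ form a free orbit of the isometry group of $W_i$, which has
 dimension $k_i(k_i-\epsilon)/2$.

 Let $W$ be the orthogonal direct sum of the $W_i$, of dimension $K=\sum_ik_i$, and let
 $A=(A_1,\dotsc,A_s)\colon V\to W$.
 The first equation in~\eqref{Eq:relation} says that $A^*A=0$.
 The second gives $A_iA_j^*=0$, as $A_i^*$ is injective and $A_j$ is surjective, and so
 $AA^*=0$.
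 Hence both $\im A\subset W$ and $\im A^*=(\ker A)^\perp\subset V$ are isotropic.
 In particular, the rank $r$ of $A$ satisfies
 \begin{equation}\label{Eq:rank}
    2r\ \leq\ K\qquad\text{and}\qquad 2r\ \leq\ 2n\ \leq\ m-\epsilon\,.
 \end{equation}

 The map $A$ is determined by these two isotropic $r$-planes and an isomorphism
 $V/\ker A\to\im A$.
 The isotropic $r$-planes in $V$ form a variety of dimension $r(m-r)-r(r+\epsilon)/2$, and
 likewise for $W$.
 So the maps $A$ of rank $r$ form a family of dimension at most
 \[
   r(m-r)+r(K-r)-r(r+\epsilon)+r^2
   \ =\ \frac{K(m-\epsilon)}{2}-\frac{(K-2r)(m-\epsilon-2r)}{2}\,.
 \]
 By~\eqref{Eq:rank}, this is at most $K(m-\epsilon)/2=\sum_ik_i(m-\epsilon)/2$.
 Subtracting $\sum_ik_i(k_i-\epsilon)/2$ for the choice of the $A_i$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
 Fix ranks $k_1,\dotsc,k_s$, not all zero.
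 Let $\Gamma\subset M\times\Fl^s$ be defined by the conditions
 $X_i\in\frakn(E^i_\bullet)$ for $i=1,\dotsc,s$.
 Projecting to $M$ and using Lemmas~\ref{L:flags} and~\ref{L:relations}, we find that
 \[
   \dim\Gamma\ \leq\ \dim M+\dim\Fl^s-\sum_{i=1}^s\frac{k_i(m-k_i)}{2}\ \leq\ \dim\Fl^s .
 \]
 Every non-empty fiber of $\Gamma\to\Fl^s$ has positive dimension, because
 $(X_1,\dotsc,X_s)$ may be rescaled.
 The image of $\Gamma$ is therefore not dense in $\Fl^s$.
 There are finitely many choices of ranks, so general isotropic flags avoid all these
 images and also satisfy Lemma~\ref{L:adjoint}.

 For such flags, let $H\in\bigcap_i\Omega^\circ_{I^i}E^i_\bullet$, and let
 $X_1,\dotsc,X_s$ be conormal vectors to the respective cells at $H$ whose sum is zero.
 Then $X_i\in\frakn(E^i_\bullet)$, and~\eqref{Eq:relation} holds because
 $\im X_j\subset H\subset\ker X_i$.
 The $X_i$ are self-adjoint by Lemma~\ref{L:adjoint}, so they all vanish by our choice of
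 flags.
 Thus, whatever the Schubert conditions, the cells meet transversally at every point of
 their intersection.

 Finally, let $N$ be the sum of the codimensions of the $\Omega_{I^i}E^i_\bullet$.
 As $\Gr$ is smooth, each component of $\bigcap_i\Omega_{I^i}E^i_\bullet$ has codimension at
 most $N$.
 The complement of $\bigcap_i\Omega^\circ_{I^i}E^i_\bullet$ in this intersection is a
 finite union of intersections of cells whose codimensions sum to more than $N$.
 By the previous paragraph, each of those is empty or has codimension greater than $N$.
 Hence $\bigcap_i\Omega^\circ_{I^i}E^i_\bullet$ contains a dense open subset of every
 component.
\end{proof}

Several of these steps have precedents.
Tangent spaces to Schubert cells and the $G$-orbits on $\Gr$ were already used by Belkale
and Kumar~\cite{BK}.
Hodges and Yin~\cite[Section~2.1]{HY} prove transversality for unrestricted general flags,
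in any characteristic, using Springer fibers and a dimension bound in a cotangent bundle to
control the tuples of flags where it fails.
Our final count is similar in outline, with Lemmas~\ref{L:adjoint}--\ref{L:relations}
supplying what is needed for isotropic flags.
For $Sp(2n)$, the variety in Lemma~\ref{L:flags} is one of Kato's exotic Springer fibers,
whose dimensions are known~\cite{Ka,NRS}.
Induction on one step of the flag is Spaltenstein's method~\cite{Sp}, and factoring a
nilpotent operator as $A^*A$ is a device of Kraft and Procesi~\cite{KP}.

The counts show where the even orthogonal groups differ.
If $\epsilon=1$ and $m=2n$, then the inequality $2n\leq m-\epsilon$ in~\eqref{Eq:rank} is
false, and cases (a) and (c) of Lemma~\ref{L:flags} lose the inequality $2k<m$ on which they
rely.
As noted in~\cite{BK}, even Proposition~\ref{P:BK} fails for these groups.
For instance, the lines $\PP(E^i_2)$ of four isotropic flags in one $SO(4)$-orbit belong to
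one ruling of a quadric surface.
Every line of the other ruling meets all four, although only finitely many lines are
expected to.

The Grassmannian enters through the equations $X_iX_j=0$, and the theorem does not extend to
all flag manifolds of type $A$.
Take $G=Sp(4)$ and the $5$-dimensional manifold of flags $F_1\subset F_3\subset\C^4$.
The conditions $F_1\subset E_3$ and $E_1\subset F_3$ define a Schubert variety of
codimension $2$, so three such varieties are expected to have no common point.
Yet for any three isotropic flags we obtain one by choosing a line
$F_1\subset E^1_3\cap E^2_3\cap E^3_3$ and setting $F_3=F_1^\perp$.

\end{document}
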